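\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title{Symmetries and Equivalences of the $\Z_p$-Twisted Conformal Field Theories Constructed from Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all isomorphisms between, and the full automorphism groups of, the self-dual conformal field theories of central charge $c\ge48$ obtained by twisting a lattice theory by a no-fixed-point automorphism (NFPA) of odd prime order $p$. The theory determines $p$, the lattice and the cyclic group. Its automorphism group is generated by the symmetries inherited from the lattice theory and at most two triality operators. A triality exists exactly when the lattice is built from a code over $\F_p$. A second is needed only for $p=3$ and $5$, where the group $SL_3(p)$ appears. For $p=3$ these results cover every $c>24$.
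\end{abstract}

\section{Introduction}

Twisting a lattice theory is one of the main ways to produce self-dual conformal field theories. The result can have symmetries which mix the twisted and untwisted sectors. It can also forget how it was made, as the Monster module $V^\natural$ does: it arises from the Leech lattice by twists of five different prime orders.

The first symmetry of this kind was the triality of Frenkel, Lepowsky and Meurman \cite{FLM}. Dolan, Goddard and Montague \cite{DGM} extended it to the $\Z_2$-twisted theories associated with doubly-even self-dual binary codes. Montague \cite{Mon} then studied twists by NFPA's of odd prime order. He verified part of the locality relations, related the case $p=3$ to ternary codes, and proposed that triality should extend to the theories built from these codes. He left that analysis open, together with the role of codes for $p>3$.

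Much has been learnt since. The twisted theories exist \cite{Mi10,EMS}. At $c=24$ the Leech lattice gives $V^\natural$ \cite{CLS,ALY}, and the automorphism groups of the theories with currents are known \cite{BLS}. The work closest to ours is that of Lam and Shimakura \cite{LS}. They extended Constructions A and B and the triality operator to all primes, and classified the rootless lattices for which the \emph{invariant sub-theory} has extra automorphisms. Kondo \cite{Kon} has studied when these constructions determine the code. For $p=2$, Shimakura solved the isomorphism problem for the invariant sub-theory \cite{Sh12} and found the automorphism group of the twisted Barnes--Wall theory at $c=32$ \cite{Sh14}. For the \emph{self-dual twisted theories} with $p$ odd and $c>24$, examples of which are studied in \cite{Mi10,GK}, we know of no earlier solution of either the isomorphism or the automorphism problem. The difficulty is that an automorphism need not preserve the invariant sub-theory, or any sub-theory of finite index that is known in advance.

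In this paper we solve both problems for all odd primes and all $c\ge48$. The lattice is allowed to have roots. Let $L$ be a positive definite even self-dual lattice of rank $c$, and let $g$ be an isometry of odd prime order $p$ fixing no non-zero vector. Put
\[
 c=(p-1)d,\qquad \delta=1-g,\qquad D=\delta^{-1}L/L\cong\F_p^{\,d},\qquad \rho=\frac{c\,(p+1)}{24p}.
\]
We call $(L,g)$ \emph{admissible} if $p\rho\in\Z$. This is automatic for $p\ge5$, and means $24\mid c$ for $p=3$. An admissible pair defines a twisted theory $W=W(L,g)$. It has an automorphism $z$ of order $p$ which labels the sectors.

\begin{theorem}\label{T1}
Let $(L,g)$ and $(L',g')$ be admissible pairs of rank $c\ge48$, for odd primes $p$ and $p'$. Then $W(L,g)\cong W(L',g')$ if and only if $p=p'$ and some isometry $L\to L'$ carries $\gen g$ to $\gen{g'}$.
\end{theorem}

The evident symmetries of $W$ are the group $G_0$ generated by exponentials of zero modes of currents, and a finite group
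\[
 \Gamma=Q\,.\,\bigl(N_{O(L)}(\gen g)/\gen g\bigr).
\]
Here $Q$ is extraspecial of order $p^{1+d}$, with centre $\gen z$ and $Q/\gen z=D$. A non-zero class $\lambda\in D$ is a \emph{frame class} if $\lambda+L$ contains $d$ mutually orthogonal $g$-orbits of vectors of norm $2$.

\begin{theorem}\label{T2}
Let $(L,g)$ be admissible of rank $c\ge48$. The frame classes, together with $0$, form a subspace $F\subset D$ of dimension $r-1$, where $r\le3$. Its preimage $E\subset Q$ is an elementary abelian normal subgroup of $\Aut W$ of order $p^r$, and the image of $\Aut W$ in $GL(E)$ contains $SL_r(p)$. The normaliser of $\gen z$ is $G_0\Gamma$ and has index $(p^r-1)/(p-1)$. Together with $r-1$ triality operators it generates $\Aut W$. If $L$ has no roots, then
\[
 |\Aut W|=\frac{p^r-1}{p-1}\;p^{d}\;\bigl|N_{O(L)}(\gen g)\bigr|.
\]
\end{theorem}

\begin{theorem}\label{T3}
In Theorem \ref{T2}:
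\begin{enumerate}
\item[(a)] $r\ge2$ if and only if $(L,g)$ is given by the twisted construction of section \ref{codes}, applied to a self-dual code of length $d$ over $\F_p$ and a codeword of weight $d$.
\item[(b)] $r=3$ if and only if $p\in\{3,5\}$ and $\delta^{-1}L$ contains a $g$-stable root system which is disjoint from $L$, spans a plane in $D$, and has type $E_6^{\,d/3}$ for $p=3$ or $E_8^{\,d/2}$ for $p=5$. In that case $L$ has no roots.
\item[(c)] For $p=3$ and $p=5$, the value $r=3$ occurs at every admissible $c\ge48$.
\end{enumerate}
\end{theorem}

Thus the triality proposed in \cite{Mon} is the only source of new symmetry in this range. The proof uses one state of weight two, whose zero mode separates the sectors by the \emph{arithmetic nature} of its eigenvalues. It follows that all the ways of presenting $W$ as a twisted theory give commuting automorphisms $z$. The group $Q$ then permutes these by transvections.

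Several of our tools come from earlier work. The lifting of automorphisms through their action on modules is due to Shimakura \cite{Sh04}. The finite Fourier transform of section \ref{triality}, and the detection of Construction B by counting roots in a coset, come from \cite{FLM,Sh04,LS}. Dong, Ren and Wang \cite{DRW} use weight two zero modes to separate sectors in a different class of orbifolds, by positivity rather than irrationality.

The only admissible cases with $24<c<48$ are $(p,c)=(5,32)$, $(17,32)$, $(5,40)$ and $(11,40)$. For these we solve the isomorphism problem for rootless lattices and a given $p$ in Appendix \ref{App}. We do not determine their automorphism groups.

\section{Conformal Field Theories}\label{defs}

By a \emph{theory} we mean a simple, self-contragredient, rational, $C_2$-cofinite vertex operator algebra over $\C$ of CFT type. It is \emph{self-dual} (holomorphic) if it is its own only irreducible module. We write $u_{(n)}$ for the modes of a state $u$, and $V_n$ for the states of weight $n$ in $V$. The fixed points of a finite abelian group of automorphisms of a theory again form a theory \cite{Mi15,CM}.

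Call a theory $U$ \emph{pointed} if all its irreducible modules are simple currents, and all except $U$ have positive lowest weight. We use the following facts about such $U$ \cite{DM97,DM04,Sh04,EMS}.
\begin{itemize}
\item[(P1)] The irreducible modules form a finite abelian group $\A(U)$ under fusion. The lowest weight modulo $\Z$ is a non-degenerate quadratic form on it.
\item[(P2)] For each isotropic subgroup $I$, the sum $U_I=\bigoplus_{X\in I}X$ is a theory extending $U$, unique up to an isomorphism which is the identity on $U$. It is self-dual exactly when $I$ is Lagrangian, that is, $I=I^\perp$. Its automorphisms trivial on $U$ are the characters of $I$. Conversely, if $U$ is the fixed sub-theory of a finite abelian group of automorphisms of a theory, then the eigenspaces form an isotropic subgroup $I$, and that theory is $U_I$.
\item[(P3)] An isomorphism $U\to U'$ extends to an isomorphism $U_I\to U'_{I'}$ if and only if it carries $I$ to $I'$.
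\end{itemize}

\section{The Straight Construction in the $\Z_p$ Setting}

\subsection{Lattice Structure}

Let $\zeta=e^{2\pi i/p}$. The lattice $L$ is a module over $\Z[g]\cong\Z[\zeta]$, and $\delta^2$ divides $p$ in this ring. Write $\h=\C\otimes L=\bigoplus_{k\ne0}\h_k$, where $k$ runs modulo $p$ and $g=\zeta^k$ on $\h_k$. Each $\h_k$ has dimension $d$. Since the cyclotomic polynomial is irreducible, a non-zero vector of $L$ has a non-zero component in every $\h_k$.

The adjoint of $\delta$ is $-g^{-1}\delta$, and $(\delta x,x)=\frac12(\delta x,\delta x)$. Hence
\[
 B(\lambda,\mu)=(\delta\lambda,\mu)\bmod\Z
\]
is a well-defined alternating form on $D$. It is non-degenerate because $L$ is self-dual. In particular $d$ is even, so $d\ge2$.

\begin{lemma}\label{nbr}
Let $\lambda\in\delta^{-1}L\setminus L$ and $K=\{x\in L:(x,\lambda)\in\Z\}$. Then $K^*/K$ is a hyperbolic plane over $\F_p$ on which $g$ acts trivially. There is exactly one even self-dual lattice $M\ne L$ containing $K$. It is $g$-stable, meets $L$ in $K$, and contains every vector of norm $2$ in $(L+\Z\lambda)\setminus L$.
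\end{lemma}

\begin{proof}
We have $K^*=L+\Z\lambda$. Also $\delta L\subset K$, and $\delta\lambda\in K$ because $B$ is alternating. So $g$ acts trivially on $K^*/K$. As $\delta$ divides $p$, this group has exponent $p$, and its order is $p^2$. It contains the isotropic line $L/K$, so it is hyperbolic and has exactly one other isotropic line $M/K$. A vector of norm $2$ lies in an isotropic class.
\end{proof}

We call $M=M_\lambda$ the \emph{neighbour of $L$ along $\lambda$}. It depends only on the line $\gen\lambda\subset D$. In turn, $L$ is the neighbour of $M$ along any $\nu\in L\setminus K$.

Roots are vectors of norm $2$, and all our root systems are simply laced. The following is well known.

\begin{lemma}\label{roots}
An NFPA $g$ of order $p$ of a root system preserves each component. The possible components are $A_{p-1}$; $D_4$, $E_6$ and $E_8$ if $p=3$; and $E_8$ if $p=5$. The $g$-orbit of a root generates a subsystem $A_{p-1}$.
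\end{lemma}

\begin{proof}
A cycle of $p$ components would give a fixed vector. On $A_n$, an isometry of odd order is a permutation, so it must be a single cycle with $n+1=p$. On $D_n$ with $n\ge5$ it is conjugate to a permutation and fixes a vector. For $D_4$ and $E_n$, use that $p-1$ divides the rank and $p$ divides the order of the isometry group. Finally, an orbit spans a space of dimension $p-1$, and $A_{p-1}$ is the only system of that rank on the list.
\end{proof}

Choose coordinates on $A_{p-1}$ with $g\epsilon_k=\epsilon_{k+1}$. The orbits of roots are then $\{\epsilon_k-\epsilon_{k+m}\}_k$ for $m=1,\dots,p-1$. They represent the $p-1$ non-zero classes of the root lattice modulo its image under $\delta$.

A \emph{frame} in a class $\lambda\ne0$ of $D$ is a union of $d$ mutually orthogonal orbits of norm $2$ vectors in $\lambda+L$. By Lemmas \ref{nbr} and \ref{roots} it generates a root system $A_{p-1}^{\,d}$ in $M_\lambda$.

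\begin{lemma}\label{bound}
Let $x\in\R\otimes L$ satisfy $(x,\alpha)\equiv t/p\bmod\Z$ for all $\alpha$ in a frame, where $t$ is an integer prime to $p$. Then $(x,x)\ge2\rho$.
\end{lemma}

\begin{proof}
In each of the $d$ components, the $p$ coordinates of $x$ have sum zero. They are distinct, and their differences lie in $\frac1p\Z$. Their squares therefore sum to at least $(p^2-1)/12p$. Now $d(p^2-1)/12p=2\rho$.
\end{proof}

\subsection{Hilbert Space and Automorphisms}

The straight theory of an even lattice $L$ is $V_L=\bigoplus_{\alpha\in L}M(1)\otimes e^\alpha$, where $M(1)$ is the Fock space of $\h$. The operators $\sigma_x=\exp(2\pi i\,x_{(0)})$, $x\in\h$, form a torus $\h/L^*$ of automorphisms. The automorphisms preserving $\h\subset(V_L)_1$ form an extension of $O(L)$ by this torus \cite{FLM,DN}. For any lift $\hat g$ of $g$,
\begin{equation}\label{conj}
 \sigma_x\,\hat g\,\sigma_x^{-1}=\sigma_{\delta x}\,\hat g .
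\end{equation}
As $\delta$ is invertible on $\h$, all lifts are conjugate under the torus. They have order $p$, since a standard lift does.

Now let $L$ be self-dual, and let $N_\h$ be the group of automorphisms which preserve $\h$ and normalise $\gen{\hat g}$. By (\ref{conj}) it meets the torus in $D$. By the conjugacy of lifts it maps onto $N_{O(L)}(\gen g)$.

Let $G_0$ be generated by the $\exp u_{(0)}$ with $u\in(V_L^{\hat g})_1$. It commutes with $\hat g$. The next lemma is a case of Vinberg's conjugacy of Cartan subspaces \cite{Vin}.

\begin{lemma}\label{cartan}
Let $\phi:V_{L'}\to V_L$ be an isomorphism carrying $\gen{\hat g'}$ to $\gen{\hat g}$. Then $n\phi(\h')=\h$ for some $n\in G_0$. The map $n\phi$ restricts to an isometry $L'\to L$ carrying $\gen{g'}$ to $\gen g$.
\end{lemma}

\begin{proof}
Let $\g^{(j)}$ be the $\zeta^j$-eigenspace of $\hat g$ in the reductive Lie algebra $\g=(V_L)_1$. A generic $x\in\h_1$ is orthogonal to no root. So its centraliser is $\h$, and $\operatorname{ad}x$ is invertible on the span of the root vectors. Hence $[\g^{(0)},x]+\h_1=\g^{(1)}$. The $G_0$-orbits of such $x$ therefore cover a dense Zariski open subset of $\g^{(1)}$.

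The same holds with $\phi(\h')$ in place of $\h$. The two open sets meet, and taking centralisers gives $n$. Each lattice is the set of joint eigenvalues of its Cartan subalgebra, which gives the last claim.
\end{proof}

\section{The $\Z_p$-Twisted Theory}

From now on $(L,g)$ is admissible and $c\ge24$, so that $\rho>1$. When $c\ge48$ we have $\rho>c/24\ge2$ for every $p$.

\subsection{Hilbert Space Structure}\label{hilb}

Let $K$ be a $g$-stable even lattice of full rank in $\R\otimes L$. We need three known results.
\begin{itemize}
\item For $j\not\equiv0$, an irreducible $\hat g^j$-twisted $V_K$-module is a twisted Fock space tensored with a finite-dimensional ground state space. Its weights lie in $\rho+\frac1p\Z_{\ge0}$. The vertex operators of states in $M(1)\otimes e^\alpha$ act on the second factor through an operator $\gamma_\alpha$. For $j=1$,
\begin{equation}\label{gamma}
 \gamma_\alpha\gamma_\beta=e^{\pm2\pi i(\delta^{-1}\alpha,\beta)}\gamma_\beta\gamma_\alpha ,
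\end{equation}
with a fixed sign depending on conventions \cite{Lep,DL,BK}.
\item Every irreducible $V_K^{\hat g}$-module lies in an untwisted module $V_{\mu+K}$, $\mu\in K^*$, or in one of these twisted modules \cite{DRX}.
\item If $g$ acts trivially on $K^*/K$, then $V_K^{\hat g}$ is pointed and has $p^2|K^*/K|$ irreducible modules \cite{Lam}.
\end{itemize}

For $K=L$, the group $\A(V_L^{\hat g})$ is a hyperbolic plane over $\F_p$ \cite{EMS}. One of its two isotropic lines gives $V_L$. The other gives the twisted theory
\[
 W=W(L,g)=\bigoplus_{j\in\Z_p}W^j,\qquad W^0=V_L^{\hat g}.
\]
For $j\ne0$, $W^j$ is the integer weight part of the $\hat g^j$-twisted module. We let $z$ act on $W^j$ as $\zeta^j$. Since $\rho>1$ we have $W_1=W^0_1$, so the exponentials generating $G_0$ also act on $W$ and commute with $z$. If $\rho>2$, then $z$ acts trivially on $W_2$ as well.

\subsection{Symmetries Inherited from the Straight Theory}

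Let $\Gamma$ be the group of automorphisms of $W$ which agree on $W^0$ with an element of $N_\h$. Let $Q$ be the subgroup of those which agree on $W^0$ with some $\sigma_\lambda$, $\lambda\in D$. We write $y_\lambda$ for any element of $Q$ lying over $\lambda$.

\begin{prop}\label{inherit}
\begin{enumerate}
\item[(a)] Every isomorphism $V_{L'}^{\hat g'}\to V_L^{\hat g}$ extends to the straight theories and to the twisted theories. If one exists, then $p=p'$ and $(L',\gen{g'})\cong(L,\gen g)$.
\item[(b)] The normaliser of $\gen z$ in $\Aut W$ is $G_0\Gamma$. Moreover $Q/\gen z=D$ and $\Gamma/Q=N_{O(L)}(\gen g)/\gen g$.
\item[(c)] The element $z$ is central in $Q$, and $[y_\lambda,y_\mu]=z^{\pm pB(\lambda,\mu)}$ with a fixed sign.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Counting irreducible modules gives $p=p'$. The non-zero members of the line defining $V_L$ contain states of weight one. Those of the line defining $W$ do not. So an isomorphism matches the lines correctly, and extends by (P3). The extension to $V_{L'}$ carries $\gen{\hat g'}$ to $\gen{\hat g}$ by (P2), and Lemma \ref{cartan} applies.

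(b) An automorphism normalises $\gen z$ if and only if it preserves $W^0$. By (a) and Lemma \ref{cartan}, its restriction to $W^0$ comes from $G_0N_\h$. By (a) and (P2), $\Gamma/\gen z=N_\h/\gen{\hat g}$.

(c) The $p$-group $Q$ normalises $\gen z$, and so centralises it. By (\ref{gamma}), conjugation by $\gamma_{\pm\delta\lambda}$ implements $\sigma_\lambda$ on the $\hat g$-twisted module. This operator commutes with $L_0$, so it preserves the irreducible $W^0$-module $W^1$. By Schur's lemma it is proportional to $y_\lambda$ there. Now (\ref{gamma}) gives the commutator.
\end{proof}

\subsection{Recovering the Untwisted Sector from One State}

For $v\in\h_1$ with $(v,\bar v)=1$, put
\[
 \psi=v(-1)\bar v(-1)|0\rangle\in W^0_2 .
\]
This is the conformal vector of the two free bosons spanning $\C v+\C\bar v$. Its zero mode $\psi_{(1)}$ is diagonalisable in all the sectors.

\begin{lemma}\label{spec}
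For a suitable $v$, the eigenvalues of $\psi_{(1)}$ are integers on $M(1)$, irrational on $M(1)\otimes e^\alpha$ for every non-zero $\alpha\in L$, and rational but not integral on $W^j$ for every $j\ne0$.
\end{lemma}

\begin{proof}
On $M(1)\otimes e^\alpha$ the eigenvalues lie in $|(v,\alpha)|^2+\Z$. Let $\alpha\ne0$. Then $\alpha$ has a non-zero component in $\h_{-1}$. Since $d\ge2$, the function $|(v,\alpha)|^2$ is non-constant and real analytic on the connected sphere $(v,\bar v)=1$. Each of its level sets has measure zero. There are only countably many $\alpha$ and countably many rationals, so almost every $v$ makes all these values irrational.

In a twisted sector the two bosons have modes in $\Z\pm k/p$, with $0<k<p$. The eigenvalues then lie in
\[
 \frac{k(p-k)}{2p^2}+\frac1p\Z .
\]
The integer $k(p-k)/2$ is prime to $p$, so these numbers have denominator $p^2$.
\end{proof}

\begin{prop}\label{kernel}
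An automorphism $\phi$ of $W$ of odd order which acts trivially on $W^0_2$ lies in $Q$.
\end{prop}

\begin{proof}
The map $\phi$ fixes $\psi$, so it commutes with $\psi_{(1)}$. By Lemma \ref{spec} it preserves $W^0$. By Proposition \ref{inherit}(a), its restriction extends to an automorphism $\tilde\phi$ of $V_L$ which normalises $\gen{\hat g}$ and has odd order. This too fixes $\psi$. By Lemma \ref{spec} again it preserves $M(1)$, and hence $\h$. So $\tilde\phi\in N_\h$. Let $f\in O(L)$ be its image.

For $a\in\h_k$ and $b\in\h_{-k}$, the state $a(-1)b(-1)|0\rangle$ lies in $W^0_2$. Hence $(fa)(fb)=ab$ in the symmetric algebra of $\h$, and $fa$ is proportional to $a$ or to $b$. Taking two independent vectors $b$ shows that it is proportional to $a$. Thus $f$ is a scalar on each $\h_k$. It therefore commutes with $g$, and acts on the $\Q(\zeta)$-vector space $\Q\otimes L$ as a scalar. This scalar is a root of unity of odd order in $\Q(\zeta)$, so $f\in\gen g$. Hence $\tilde\phi\in D\gen{\hat g}$, and $\phi\in Q$.
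\end{proof}

\subsection{Equivalences Between Twisted Theories}\label{equiv}

Let $c\ge48$. Call $z'\in\Aut W$ a \emph{quantum symmetry} if, for some admissible pair $(L',g')$, an isomorphism $W(L',g')\to W$ carries a generator of the group labelling the sectors to $z'$. Each such presentation has its own group $Q'$. Let $E$ be the group generated by all quantum symmetries. It is normal in $\Aut W$.

\begin{prop}\label{Egroup}
The group $E$ is an elementary abelian subgroup of $Q$, and acts trivially on $W_1$ and $W_2$. The image of $\Aut W$ in $GL(E)$ contains $SL(E)$. Every non-identity element of $E$ is a quantum symmetry, and all subgroups of order $p$ in $E$ are conjugate in $\Aut W$.
\end{prop}

\begin{proof}
A quantum symmetry has odd prime order. It is trivial on $W_1$ and $W_2$, because $\rho'>2$. By Proposition \ref{kernel} it lies in $Q$, so it has order $p$ and commutes with $z$. This holds for every presentation of $W$. So all quantum symmetries commute, and $E$ is elementary abelian.

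Since $B$ is non-degenerate, Proposition \ref{inherit}(c) shows that conjugation by $Q$ induces every map
\[
 x\mapsto x\,z^{\ell(x)},\qquad \ell\in\operatorname{Hom}(E/\gen z,\F_p),
\]
of $E$. These are all the transvections with centre $\gen z$. In the same way $Q'$ induces all those with centre $\gen{z'}$. Choose a basis of $E$ consisting of quantum symmetries. We obtain all elementary matrices in this basis, and they generate $SL(E)$. If $E\ne\gen z$, this group is transitive on the non-identity elements of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $W(L',g')\cong W(L,g)$. By Proposition \ref{Egroup} the isomorphism can be chosen to carry $\gen{z'}$ to $\gen z$. It then restricts to an isomorphism $V_{L'}^{\hat g'}\to V_L^{\hat g}$, and Proposition \ref{inherit}(a) applies. The converse follows from the conjugacy of lifts and the same proposition.
\end{proof}

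Put $F=E/\gen z\subset D$ and $|E|=p^r$. It remains to identify $F$. We record one consequence of Proposition \ref{Egroup}. For non-zero $\beta\in L$, the element $y_\mu$ multiplies the state $\sum_j\hat g^je^\beta\neq0$ by $e^{2\pi i(\mu,\beta)}$. Hence
\begin{equation}\label{short}
 (\mu,\beta)\in\Z\quad\text{for all $\mu\in F$ and all $\beta\in L$ of norm at most $4$.}
\end{equation}

\subsection{Straight and Twisted Constructions of Lattices from Codes over $\F_p$}\label{codes}

Give $\Z[\zeta]^d$ the form $(x,y)=\frac1p\sum_i\Tr(x_i\bar y_i)$, and let $g$ be multiplication by $\zeta$. Sending $\epsilon_k$ to $\zeta^k$ identifies the root lattice $A_{p-1}^{\,d}$ with $\delta\Z[\zeta]^d$, and its dual with $\Z[\zeta]^d$. The even self-dual lattices containing this root lattice are given by the \emph{straight construction} \cite{Ebe}
\[
 \Lambda_A(C)=\{x\in\Z[\zeta]^d: x\bmod\delta\in C\},
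\]
where $C\subset\F_p^{\,d}$ is a self-dual code.

Let $a\in C$ have no zero coordinate, and lift it to $\Z^d$. The \emph{twisted construction} $\Lambda_B(C,a)$ is the neighbour of $\Lambda_A(C)$ along $\delta^{-1}a$, with the same $g$. For $p=3$ and $a=(1,\dots,1)$ this is the construction in \cite{Mon}. In general it is a self-dual version of Construction B of \cite{LS}.

\begin{lemma}\label{framecode}
The pair $(L,g)$ has a frame class if and only if it is isomorphic to some $(\Lambda_B(C,a),\zeta)$.
\end{lemma}

\begin{proof}
Let $M=\Lambda_A(C)$ and $\nu=\delta^{-1}w$, where $w\in M$ reduces to $a\in C$. The inner product of $\nu$ with the root $1-\zeta$ in the $i$th coordinate is $a_i/p$ modulo $\Z$. So the neighbour of $M$ along $\nu$ contains no root of $A_{p-1}^{\,d}$ exactly when all $a_i\ne0$. In that case each non-zero class of $M/K$ contains one orbit from each component, and so is a frame class of the neighbour.

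Conversely, let $\lambda$ be a frame class of $L$. The frame identifies $M_\lambda$ with some $\Lambda_A(C)$, and $L$ is its neighbour along some $\nu$ as above, with all $a_i\ne0$. The isometry $(\zeta^{b_1},\dots,\zeta^{b_d})$ preserves $M$ and commutes with $g$. It changes $\nu_i$ by $-b_ia_i$ modulo $\delta$. A suitable choice of the $b_i$ therefore carries $\nu$ into $\delta^{-1}a+M$.
\end{proof}

\subsection{Triality Structure}\label{triality}

Fix a non-zero $\lambda\in D$. Take $K$ and $M=M_\lambda$ as in Lemma \ref{nbr}, and $\nu\in L\setminus K$. By the conjugacy of lifts, the action of $\hat g$ on $V_K$ extends to a lift of $g$ on $V_M$, which we also call $\hat g$. On $V_M$ it commutes with $s=\sigma_\nu$, and the two generate a group $H\cong\Z_p^2$. The theory $U=V_K^{\hat g}$ has three descriptions:
\[
 U=V_L^{\gen{\hat g,\sigma_\lambda}}=V_M^{H}=W^{\gen{z,y_\lambda}}.
\]
By section \ref{hilb}, $U$ is pointed with $p^4$ irreducible modules, whose weights all lie in $\frac1p\Z$. As the quadratic form is non-degenerate, $\A(U)\cong\F_p^4$. The theories $V_L$, $V_M$ and $W$ correspond to Lagrangian planes $\I_L$, $\I_M$ and $\I_W$. The sub-theory $W^0$ corresponds to a line $I\subset\I_L\cap\I_W$, and $V_K$ to a line $J\subset\I_L\cap\I_M$.

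\begin{prop}\label{tri}
If $\lambda$ is a frame class, then $W$ has an automorphism $\tau_\lambda$ which normalises $\gen{z,y_\lambda}$ but not $\gen z$.
\end{prop}

We call $\tau_\lambda$ a \emph{triality operator}.

\begin{proof}
\emph{The Fourier transform.} The frame gives an action of $SL_p(\C)^d$ on $V_M$, whose diagonal torus induces all the $\sigma_x$. The cyclic permutation matrices induce a lift of $g$. So, by the conjugacy of lifts, $\hat g$ is induced by monomial matrices $X_i$ of order $p$. The automorphism $s$ is induced by diagonal matrices $Z_i$. As $s$ multiplies all the root vectors of the frame by the same non-trivial $p$th root of unity,
\[
 Z_i^p=1,\qquad Z_iX_i=\zeta^{n_i}X_iZ_i,\qquad n_i\not\equiv0\bmod p .
\]
These relations have a unique representation of dimension $p$, and the pair $(Z_i,X_i^{-1})$ satisfies them too. So some element $\tau_0$ of $SL_p(\C)^d$ conjugates $\hat g$ to $s$ and $s$ to $\hat g^{-1}$. It acts on $U$, preserves $\I_M$, and moves the line $J$.

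\emph{The planes $\I_W$ and $\I_M$ are complementary.} Each non-zero member of $\I_M$ contains a current $X_1^jZ_1^k$, of weight one. A non-zero member of $\I_W$ lies in a twisted sector, or in $V_{\beta+K}$ with $\beta\in L\setminus K$. Lemma \ref{bound} applies to every such $\beta$. In both cases the lowest weight is at least $\rho>1$. Hence $\I_W\cap\I_M=0$.

\emph{Correcting $\tau_0$.} The Lagrangian complements to $\I_M$ are parametrised by the alternating forms on a plane, so there are $p$ of them. Both $\I_W$ and $\tau_0\I_W$ are among them. Take $\alpha$ in the frame and put $u=\sigma_{\delta^{-1}\alpha}$. On $V_M$ we have $u^p=1$, and $u$ commutes with $H$ by (\ref{conj}). So $u$ permutes the $p$ complements.

On $V_L$, however, $u$ conjugates $\hat g$ to $\sigma_\lambda\hat g$. It therefore carries $I$ to a different line of $\I_L$. If $u$ preserved $\I_W$, we would have $\I_W=\I_L$. This is false, because $\I_L$ has a non-zero member containing $\h_1$. So $\gen u$ is transitive on the complements, and some $u^m\tau_0$ preserves $\I_W$. By (P3) it extends to an automorphism $\tau_\lambda$ of $W$. By (P2) this normalises $\gen{z,y_\lambda}$.

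Finally, $I$ and $J$ both lie in $\I_L$, and $\I_W$ is perfectly paired with $\I_M$. So $J=I^\perp\cap\I_M$. As $\tau_\lambda$ moves $J$, it moves $I$, and so it does not normalise $\gen z$.
\end{proof}

The map $\tau_0$ also identifies $V_M^{\hat g}$ with $V_K$. Comparing the self-dual extensions gives
\[
 W(\Lambda_A(C),\zeta)\cong V_{\Lambda_B(C,a)} .
\]
This is the relation between codes, lattices and theories sought in \cite{Mon}. It is known in substance from \cite{LS}.

\subsection{Every Further Symmetry Comes from a Code}

Let $c\ge48$ again. Proposition \ref{tri} shows that every frame class lies in $F$. We now prove the converse.

\begin{prop}\label{converse}
Let $\lambda\in F$ be non-zero. Then the roots of $M=M_\lambda$ span $\h$. Each component $T$ of this root system, of rank $l$, satisfies
\begin{equation}\label{count}
 |T|=p\,\bigl(l+|T\cap L|\bigr).
\end{equation}
Moreover $\lambda$ is a frame class.
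\end{prop}

\begin{proof}
By Proposition \ref{Egroup}, $z'=y_\lambda$ is the quantum symmetry of a presentation $W\cong W(L',g')$, and $z\in Q'\setminus\gen{z'}$. So $U=W^{\gen{z,z'}}$ is also $V_{K'}^{\hat g'}$, for a sublattice $K'$ of index $p$ in $L'$. Let $I'\subset\I_W$ be the line corresponding to $W^{z'}$. Then $I+I'=\I_W$.

\emph{Locating the second lattice theory.} Let $X\in\A(U)$ be the $\zeta$-eigenspace of $\hat g'$ in $V_{K'}$. It has integer weights and contains states of weight one. Since $W_1\subset U$, we have $X\notin\I_W$. Both $X$ and the members of $I'$ occur in $V_{L'}$, so $X\perp I'$. If $X$ lay in $\I_L$, it would also be orthogonal to $I$. It would then lie in $\I_W^\perp=\I_W$. Hence $X\notin\I_L$.

Because $\rho>1$, the module $X$ lies in an untwisted module $V_{\mu+K}$. The class of $\mu$ is isotropic and is not in $L$, so $\mu\in M\setminus K$. Thus $X$ is an eigenspace of $H$ in $V_M$ on which $s$ is non-trivial. The kernel of its character is generated by some $\hat g s^j$, which is a lift of $g$. By (P2),
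\[
 V_{K'}\cong V_M^{\hat gs^j},
\]
and under this isomorphism $s$ acts as a generator of $\gen{\hat g'}$.

\emph{Counting roots.} The image of $\h'$ in $\g=(V_M)_1$ is abelian of dimension $c$. It acts semisimply, since $V_M$ is a $V_{K'}$-module. So it is a Cartan subalgebra. The centre of $\g$ lies in both $\h$ and $\h'$. But $s$ is trivial on $\h$ and fixes no non-zero vector of $\h'$. So $\g$ is semisimple, and the roots of $M$ span $\h$.

Now count the fixed vectors of $s$ in the simple ideal belonging to $T$. Using $\h$, the dimension is $l+|T\cap L|$. Using $\h'$, whose roots $s$ permutes in orbits of length $p$, it is $|T|/p$. This proves (\ref{count}).

\emph{Finding the frame.} Put $T_0=T\cap L=T\cap K$. This is a $g$-stable subsystem, so Lemma \ref{roots} applies to both $T$ and $T_0$. Equation (\ref{count}) leaves the following possibilities.
\[
\begin{array}{c|ccccc}
 (T,p)&(A_{p-1},p)&(D_4,3)&(E_6,3)&(E_8,3)&(E_8,5)\\ \hline
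 |T_0|&0&4&18&72&40\\
 T_0&\emptyset&\text{none}&A_2^{\,3}&E_6&A_4^{\,2}
\end{array}
\]
The case $(E_8,3)$ does not occur. To see this, take a vector $x+y$ of the $E_8$ lattice with $x\in E_6^*$ and with $y$ of norm $2/3$ in the dual of the complementary $A_2$. We have $\delta(x+y)\in K$. Also $\delta x$ lies in the $E_6$ lattice, because $g$ acts trivially on $E_6^*/E_6\cong\Z_3$. So $\delta y$ is a root in $K$ orthogonal to $T_0$, a contradiction.

In the cases $(E_6,3)$ and $(E_8,5)$, pick $\alpha\in T\setminus T_0$. Its orbit generates an $A_{p-1}$. The roots of $T$ orthogonal to any $A_{p-1}$ form $A_2^{\,2}$ or $A_4$ respectively. Suppose that a component $P$ of this complement lay in $T_0$. Then the roots of $T$ orthogonal to $P$ would be just the remaining components of $T_0$. But they include $\alpha$, which is a contradiction.

So $M$ contains a $g$-stable system $A_{p-1}^{\,d}$ with no component inside $L$. The orbits of each component represent all the non-zero classes of $M/K\cong\gen\lambda$. Hence $\lambda$ is a frame class.
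\end{proof}

\subsection{The Number of Trialities}

We have shown that $F\setminus\{0\}$ is the set of frame classes. Suppose that $k=\dim F\ge1$. Let $\Phi$ be the set of all vectors of norm $2$ in the classes of $F$, including the zero class $L$.

\begin{lemma}
The set $\Phi$ is a root system.
\end{lemma}

\begin{proof}
It suffices to show that $(\alpha,\beta)\in\Z$ for $\alpha,\beta\in\Phi$, since closure under reflections then follows. If $\alpha\in L$, this is (\ref{short}). Otherwise take a frame in the class of $\alpha$. Two frame vectors in different orbits differ by a vector of $L$ of norm $4$. By (\ref{short}), and since $d\ge2$, the inner products of $\beta$ with the frame vectors are all congruent modulo $\Z$. Their common value lies in $\frac1p\Z$, because each orbit sums to zero. As $(\beta,\beta)=2<2\rho$, Lemma \ref{bound} shows that this value is an integer.

Some frame vector $\alpha'$ has $(\alpha,\alpha')\ge0$, again because an orbit sums to zero. Then $\alpha-\alpha'\in L$ has norm at most $4$. By (\ref{short}), $(\alpha,\beta)\equiv(\alpha',\beta)\equiv0$.
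\end{proof}

Let $S$ be a component of $\Phi$, of rank $l$, and put $S_0=S\cap L$. For each line $\gen\lambda\subset F$, the roots of $M_\lambda$ are exactly the elements of $\Phi$ in the classes of that line. They span $\h$. Summing (\ref{count}) over the components which lie in $S$ gives
\[
 |S\cap M_\lambda|-|S_0|=pl+(p-1)|S_0| .
\]
Summing this over the lines of $F$ gives
\begin{equation}\label{cox}
 |S|=pl\,\frac{p^k-1}{p-1}+p^k|S_0| .
\end{equation}

By Lemma \ref{roots}, the Coxeter number $|S|/l$ is $p$, or is one of $6,12,30$ with $p=3$, or is $30$ with $p=5$. If $k\ge3$, then (\ref{cox}) makes it at least $39$, which is impossible. If $k=2$, it is at least $p(p+1)$, so $p\in\{3,5\}$. For $p=5$ we must have $S=E_8$ and $S_0=\emptyset$. For $p=3$, either $S=E_6$ and $S_0=\emptyset$, or $S=E_8$ and $|S_0|=16$. The latter is impossible, because $\gen{-g}$ acts on $S_0$ with orbits of length $6$.

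\begin{proof}[Proof of Theorem \ref{T2}]
We have identified $F$ and shown that $r=k+1\le3$. Propositions \ref{inherit} and \ref{Egroup} give the statements about $E$, the normaliser and its index.

Take a basis $\lambda_1,\dots,\lambda_{r-1}$ of $F$. Then $z$ and its conjugates by the $\tau_{\lambda_i}$ form a basis of $E$. As in Proposition \ref{Egroup}, $Q$ and its conjugates by the $\tau_{\lambda_i}$ induce $SL(E)$. So the group generated by $G_0\Gamma$ and the $\tau_{\lambda_i}$ is transitive on the lines of $E$. It contains the stabiliser of a line, and is therefore $\Aut W$.

If $L$ has no roots, then $G_0=1$. The order formula follows from $|\Gamma|=p^d\,|N_{O(L)}(\gen g)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (a) is Lemma \ref{framecode}. The necessity in (b), and the absence of roots in $L$, follow from the discussion of (\ref{cox}).

For sufficiency in (b), consider a component of rank $l$ of the given root system. It has $p(p+1)l$ roots. Two distinct roots in one class have inner product at most $0$, since otherwise their difference would be a root of the system lying in $L$. As orbits sum to zero, distinct orbits in one class are orthogonal. So each of the $p^2-1$ non-zero classes of the plane contains at most $pl/(p-1)$ roots of the component. These bounds add up to $p(p+1)l$, so they are all attained. Every non-zero class of the plane is therefore a frame class, and $r=3$.

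For (c), let $T$ be the lattice $E_6$ if $p=3$, and $E_8$ if $p=5$. Let $g$ be the power of order $p$ of a Coxeter element. It is an NFPA, and is trivial on $T^*/T$. The group $Y=\delta^{-1}T/T^*$ has order $p^2$. It is dual to $T/\delta T^*$, and $B$ is a non-degenerate alternating form on it.

No root lies in $\delta T^*$. For $E_6$, the minimum norm of $\delta T^*$ is $3\cdot\frac43=4$. For $E_8$, the lattice $A_4$ generated by the orbit of a root is primitive, because its determinant is prime. Its roots are not in $\delta A_4$.

Let $N$ be a sum of copies of the Niemeier lattice with roots $E_6^{\,4}$ if $p=3$, or of $E_8$ if $p=5$, of total rank $c$. Its root lattice is $T_1\oplus\dots\oplus T_n$ with $n\ge2$, and $g$ acts on $N$. Choose $x_i,y_i\in\delta^{-1}T_i$ which give a basis of the $i$th copy of $Y$ and satisfy $\sum_iB(x_i,y_i)=0$. This is possible because each term can take any non-zero value and $p$ is odd. Put
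\[
 x=\sum_ix_i,\qquad y=\sum_iy_i,\qquad N_0=\{w\in N:(w,x),(w,y)\in\Z\}.
\]
Then $N_0$ has index $p^2$ in $N$ and contains no root of $N$. Since $B(x,y)=0$, we have $\delta N_0^*\subset N_0$. So $N_0^*/N_0\cong\F_p^4$, the isometry $g$ acts trivially on it, and $N/N_0$ is Lagrangian.

Let $L/N_0$ be a complementary Lagrangian. Then $L$ is even, self-dual and $g$-stable. The roots of $N$ lie in $\delta^{-1}L\setminus L$, and span the plane $N/N_0$ in $D$. By (b), $r=3$.
\end{proof}

\subsection{Results of the Construction}

The differences of the vectors of a frame include vectors of norm $4$ which span $\R\otimes L$. So $r=1$ whenever the vectors of norm $4$ in $L$ do not span. In particular, for every extremal lattice of rank at least $48$ and every NFPA of odd prime order,
\[
 \Aut W=p^{1+d}.\bigl(N_{O(L)}(\gen g)/\gen g\bigr).
\]
By (\ref{short}), we also have $r=1$ whenever $L$ is generated by its vectors of norm at most $4$.

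For $p\ge7$ and $c\ge48$, every lattice $\Lambda_B(C,a)$ has $r=2$. The triality then enlarges the inherited group by the index $p+1$ exactly. The only other possible indices are $4$ or $13$ for $p=3$, and $6$ or $31$ for $p=5$.

The groups with $r=2$ and $r=3$ may be compared with the maximal subgroups $7^{2+1+2}{:}(3\times GL_2(7))$, $3^{3+2+6+6}{:}(L_3(3)\times SD_{16})$ and $5^{3+3}.(2\times L_3(5))$ of the Monster \cite{Atlas}. At $c=24$ such local subgroups lie in a simple group. For $c\ge48$ the whole automorphism group is the normaliser of $E$.

\section{Conclusions}

For every odd prime and every $c\ge48$, we have shown that an NFPA-twisted theory remembers its lattice and its twist, and we have found its full automorphism group. Codes over $\F_p$ account for all the symmetry which is not inherited from the straight theory. For $p=3$, the main case of \cite{Mon}, this leaves no central charge above $24$ untreated.

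We have relied on \cite{EMS} for the existence of the theories, and have not given an explicit formula for the intertwiner between twisted sectors. The automorphism groups in the four cases with $c=32$ or $40$ remain open. There the twisted sectors contain states of weight two, so a quantum symmetry need not fix the state $\psi$.

\appendix
\section{Rootless Lattices at Central Charges 32 and 40}\label{App}

\begin{theorem}
Let $(L,g)$ and $(L',g')$ be admissible for the same odd prime $p$, with $c=32$ or $40$, and suppose that $L$ has no roots. If $W(L,g)\cong W(L',g')$, then $(L,\gen g)\cong(L',\gen{g'})$.
\end{theorem}

\begin{proof}
The dimension of $W_1$ is the number of roots divided by $p$. So $W_1=0$, and $L'$ has no roots either. Put $G=\Aut W$. By Proposition \ref{inherit}, $N_G(\gen z)=\Gamma$.

\emph{The group $G$ is finite.} This is a case of a general theorem of Han \cite{Han}, but there is a short direct proof. The group $G$ is algebraic, and its Lie algebra consists of derivations \cite{DG}. Let $\partial$ be one of these with $z\partial z^{-1}=\zeta^j\partial$ and $j\ne0$. The product $u_{(1)}w$ on $W_2$ is commutative, because $W_1=0$. Applying $\partial$ to $\psi_{(1)}\psi=2\psi$ therefore gives $\psi_{(1)}\partial\psi=\partial\psi$. As $\partial\psi\in W^j$, Lemma \ref{spec} forces $\partial\psi=0$.

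So $\partial$ commutes with $\psi_{(1)}$, and it vanishes on $W^0$ by Lemma \ref{spec} again. It is then a map between the inequivalent irreducible $W^0$-modules $W^i$ and $W^{i+j}$, and so is zero. Thus $z$ centralises the identity component of $G$. That component lies in the finite group $\Gamma$, so it is trivial.

\emph{The centre of a Sylow subgroup.} Let $P$ be a Sylow $p$-subgroup of $\Gamma$. It contains $Q$ and centralises $z$. Let $w$ be central in $P$, and let $f\in O(L)$ represent its image in $\Gamma/Q$. Then $f$ has $p$-power order, commutes with $g$, and acts trivially on $D$. So $t=\delta^{-1}(f-1)$ preserves $L$.

If $\xi$ is an eigenvalue of $f$ on $\h_1$, then $(\xi-1)/(1-\zeta)$ is an algebraic integer. This forces $\xi^p=1$. Hence
\[
 \prod_{i=0}^{p-1}(t-t_i)=0,\qquad t_i=\delta^{-1}(g^i-1).
\]
The differences of the $t_i$ are units of $\Z[g]$. So $L$ is the direct sum of the lattices $\ker(f-g^i)$, and these are mutually orthogonal because $f$ is an isometry. Each non-zero summand is even, self-dual and rootless, so has rank at least $24$. As $c<48$ there is only one, and $f\in\gen g$. Therefore $w$ lies in the centre of $Q$. This shows that the centre of $P$ is $\gen z$.

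It follows that $N_G(P)\subset\Gamma$, so $P$ is a Sylow subgroup of $G$. In the same way $\gen{z'}$ is the centre of a Sylow $p$-subgroup of $G$. So $\gen z$ and $\gen{z'}$ are conjugate, and Proposition \ref{inherit}(a) completes the proof.
\end{proof}

\end{document}
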